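\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,tikz}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\huge \bf Convex Multiple Tiles of the Plane}

\medskip
\centerline{\huge \bf without Periodic Multiple Tilings}

\vspace{0.8cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} By the work of Reinhardt and a computer search of Rao, a convex polygon whose congruent copies tile the plane also tiles it periodically. By a theorem of Liu and Yang, the same is true for multiple tilings by translates. This paper shows that it is false for multiple tilings by congruent copies. For every integer $k\ge 5$ we construct uncountably many convex hexagons which form a $k$-fold tiling of the plane, but which form no tiling of any multiplicity that is invariant under a two-dimensional lattice, even when all rotations and reflections are allowed. For $k=5$, an example in the complex plane has the vertices $1$, $1+q\varepsilon$, $\frac1{2q}+\varepsilon$, $0$, $-ih$ and $1-ih$, where $q=\frac{2+\sqrt6}{4}$, $\varepsilon=\frac1\pi\bigl(-1+i\sqrt{\pi^2-1}\bigr)$ and $h=\frac{q-1}2\,{\rm Im}\,\varepsilon$. The proofs use no computer.
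\end{minipage}}

\vspace{0.8cm}
\noindent
{\Large\bf 1. Introduction}

\bigskip\noindent
Must a shape that tiles the plane also tile it periodically? As in Gr\"unbaum and Shephard \cite{grsh}, a tiling is called {\it periodic} if it is invariant under two linearly independent translations. In 1966, Berger \cite{berg} found a finite set of tiles which admits tilings but no periodic one. In 2023, Smith, Myers, Kaplan and Goodman-Strauss \cite{smkg} achieved this with a single polygon. In high dimensions, Greenfeld and Tao \cite{grta} did so with the translates of a single tile.

Neither of these single tiles is convex. The study of the convex tiles of the plane goes back to Reinhardt \cite{rein} in 1918. All triangles and quadrilaterals are tiles, so are three types of hexagons, and no convex polygon with more edges is. In 2017, Rao \cite{rao} announced a computer proof that the fifteen known types of pentagons complete the list (see \cite{zong20} for the history). It follows that {\it every convex polygon which tiles the plane has a periodic tiling.} On the other hand, an aperiodic set consisting of a convex pentagon and a convex heptagon was recently given in \cite{two}.

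Let $P$ be a convex polygon with area ${\rm vol}(P)$, and let $\mathcal T$ be a locally finite family of congruent copies of $P$, in which repetitions are allowed. The {\it multiplicity} of $\mathcal T$ at a point lying on no edge is the number of members containing this point. If it always equals the same positive integer $k$, we call $\mathcal T$ a {\it $k$-fold tiling} and $P$ a {\it $k$-fold tile}. When $k$ is not specified, we speak of {\it multiple tilings} and {\it multiple tiles}. A multiple tiling is {\it translative} if its members are translates of $P$, and is a {\it lattice tiling} if the translation vectors form a lattice. A {\it period} of $\mathcal T$ is a vector $\lambda$ with $\mathcal T+\lambda=\mathcal T$, and $\mathcal T$ is {\it periodic} if it has two linearly independent periods.

Multiple tilings by translates are well understood in the plane. In 1994, Bolle \cite{boll} characterized the multiple lattice tiles by a condition on their edges. Yang and Zong \cite{yz} proved that the multiplicities two, three and four produce no new translative tile, and Zong \cite{zong} determined the octagons and decagons which appear as lattice tiles at multiplicity five. In 2012, Gravin, Robins and Shiryaev \cite{grs} asked whether every multiple translative tile is a multiple lattice tile. Building on a structure theorem of Kolountzakis \cite{kolo}, Liu \cite{liu} and Yang \cite{yang} independently answered the planar case in 2018: {\it A convex polygon which has a multiple translative tiling has a multiple lattice tiling.} Liu proved moreover that {\it every multiple translative tiling by a convex polygon other than a parallelogram is periodic.}

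Thus, in the plane, convexity guarantees a periodic tiling if one allows rotations and reflections but no multiplicity, and also if one allows multiplicity but only translations. Multiple tilings by congruent copies have been considered in \cite{chid,zong20}, but much less is known about them. In particular, the following common extension of the two questions appears to have remained open: {\it Does every convex multiple tile of the plane have a periodic multiple tiling, possibly of another multiplicity?}

\smallskip
We show that the answer is negative. Identify $\mathbb E^2$ with $\mathbb C$. For an integer $k\ge5$, put
$$q=\frac{k-1+\sqrt{(k-1)^2+8}}8,\qquad b=\frac1{2q}.$$
For a real number $c$ with $-b<c<0$, put
$$s=\sqrt{1-c^2},\qquad \varepsilon=c+is,\qquad h=\frac{(q-1)s}2,$$
and let $H(k,c)$ be the hexagon with vertices
$$v_1=1,\quad v_2=1+q\varepsilon,\quad v_3=b+\varepsilon,\quad v_4=0,\quad v_5=-ih,\quad v_6=1-ih.$$

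\medskip\noindent
{\bf Theorem 1.} {\it The hexagon $H(k,c)$ is convex, and it has a $k$-fold tiling by directly congruent copies in four orientations. If $c$ is transcendental, this tiling has no non-zero period.}

\medskip\noindent
{\bf Theorem 2.} {\it If $c$ is transcendental, then $H(k,c)$ has no periodic multiple tiling of any multiplicity, all rotations and reflections being allowed.}

\medskip
The tiling in Theorem 1 is a superposition of three periodic layers, whose lattices are not all commensurable. The multiplicity of each layer varies in strips, and these variations cancel. For Theorem 2, an additive map of the plane discards all the tiles whose rotations lie outside the field generated by the vertices. For the remaining tiles, conditions of Bolle's type turn out to be incompatible with the area of the hexagon.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=3.6]
\draw[thick] (1,0)--(0.646,1.055)--(0.131,0.948)--(0,0)--(0,-0.053)--(1,-0.053)--cycle;
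\draw[dashed] (0,0)--(0.646,1.055);
\draw[dotted,thick] (1,0)--(0.131,0.948);
\node[above right] at (1,0) {$v_1$};
\node[above] at (0.646,1.055) {$v_2$};
\node[above left] at (0.131,0.948) {$v_3$};
\node[above left] at (0,0) {$v_4$};
\node[below left] at (0,-0.053) {$v_5$};
\node[below right] at (1,-0.053) {$v_6$};
\end{tikzpicture}
\caption{The hexagon $H(5,-1/\pi)$ and the two cuts used in Lemma 5.}
\end{figure}

\vspace{0.4cm}
\noindent
{\Large\bf 2. Basic Results}

\bigskip\noindent
For $z,w\in\mathbb C$ we write $\det(z,w)={\rm Im}(\overline zw)$. Lattices are two-dimensional, and $\mathbb Q\Lambda$ denotes the rational span of a lattice $\Lambda$. Every congruent copy of a polygon $P$ can be written as $\theta P+t$ or $\theta\overline P+t$ with $|\theta|=1$. We fix such a representation and call $\theta$ the {\it factor} of the copy.

A periodic multiple tiling by $P$ has the form $\{P_1,\ldots,P_n\}+\Lambda$, where $\Lambda$ is a lattice. Its multiplicity is the integer $n\,{\rm vol}(P)/\det(\Lambda)$. Hence
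$$\det(z,w)\in\mathbb Q\cdot{\rm vol}(P)\qquad\mbox{for all }z,w\in\mathbb Q\Lambda.\eqno(1)$$

A {\it chain} is an integer combination of oriented segments $[x,y]$, subject to the relations $[x,y]+[y,z]=[x,z]$ for collinear points $x$, $y$, $z$. Equivalently, a chain assigns an integer-valued step function to every oriented line. In particular, an identity between chains remains true if only the segments of certain directions are retained. Let $\partial P$ be the sum of the edges of $P$, oriented anticlockwise. For a locally finite family of polygons, the jump of the multiplicity across a generic point of a line is the coefficient at that point of the sum of their boundaries. So a non-empty family is a multiple tiling if and only if this sum vanishes.

\medskip\noindent
{\bf Lemma 1.} {\it Let $P_1,\ldots,P_n$ be congruent convex polygons, where $n\ge1$, and let $\Lambda$ be an additive group generated by two complex numbers. The following are equivalent:

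\noindent
{\bf 1.} $\Lambda$ is a lattice and $\{P_1,\ldots,P_n\}+\Lambda$ is a multiple tiling.

\noindent
{\bf 2.} There are finitely many segments $[x_l,y_l]$ and vectors $\lambda_l\in\Lambda$ such that}
$$\sum_{j=1}^n\partial P_j=\sum_l\bigl([x_l,y_l]-[x_l+\lambda_l,y_l+\lambda_l]\bigr).\eqno(2)$$

\medskip\noindent
{\bf Proof.} Assume the first statement. Let $V$ be the set of the vertices of $P_1,\ldots,P_n$, and cut the edges of these polygons into pieces at all points of the discrete set $V+\Lambda$. If two $\Lambda$-translates of pieces have a non-degenerate segment in common, they coincide up to orientation. Since the boundaries of all the tiles sum to zero, for every segment $[x,y]$ there are as many pieces in $[x,y]+\Lambda$ as in $[y,x]+\Lambda$. Pairing them gives (2).

Conversely, assume (2). Suppose that $\Lambda$ lies in a line, and choose Cartesian coordinates $(\xi,\eta)$ in which this line is $\eta=0$. The integral of $\eta\,d\xi$ over the right side of (2) is zero. Over the left side it has absolute value $n\,{\rm vol}(P_1)$, a contradiction. Thus $\Lambda$ is a lattice. Summing the $\Lambda$-translates of (2), we see that the boundaries of all the polygons $P_j+\lambda$ sum to zero. \hfill{$\Box$}

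\medskip
The next lemma uses Dehn's device \cite{dehn} of applying an additive function to the coordinates of a dissection. The conjugate tilings of Laczkovich \cite{lacz} are a related technique, and Eppstein \cite{epps} used Dehn's invariant to exclude periodic tilings by orthogonal polygons.

\medskip\noindent
{\bf Lemma 2.} {\it Let $F$ be a subfield of $\mathbb C$ which is closed under conjugation and contains the vertices of a convex polygon $P$. If $P$ has a periodic multiple tiling, then it has one which contains $P$ itself and in which the factors of all the tiles belong to $F$.}

\medskip\noindent
{\bf Proof.} Let $K=F\cap\mathbb R$ and choose $\omega\in F\setminus K$, so that $F=K+K\omega$. Let $\{P_1,\ldots,P_n\}+\Lambda$ be a multiple tiling, and let $\theta_j$ be the factor of $P_j$. After an isometry we have $P_1=P$ and $\theta_1=1$.

Call a direction an {\it $F$-direction} if it is spanned by a non-zero element of $F$. Let $J$ be the set of those $j$ for which $\theta_j=r_jz_j$ with $r_j\in\mathbb R$ and $z_j\in F$, where we take $r_1=z_1=1$. If $j\in J$, then all the edges of $P_j$ have $F$-directions. If $j\notin J$, then none of them has. Retaining only the $F$-directions in (2), we get
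$$\sum_{j\in J}\partial P_j=\sum_l\bigl([x_l,y_l]-[x_l+\lambda_l,y_l+\lambda_l]\bigr),\eqno(3)$$
where every segment has an $F$-direction.

For $j\in J$ we have $r_j^2=(z_j\overline{z_j})^{-1}\in K$. Let $L$ be the finite extension of $K$ generated by the $r_j$, and extend ${\rm Tr}_{L/K}/[L:K]$ to a $K$-linear map $f:\mathbb R\to K$. Then $f(r_j)=r_j$ if $r_j\in K$, and $f(r_j)=0$ otherwise. Define an additive map $\Phi:\mathbb C\to\mathbb C$ by
$$\Phi(x+y\omega)=f(x)+f(y)\omega,\qquad x,y\in\mathbb R.$$
Since $f$ is $K$-linear,
$$\Phi(t+rz)=\Phi(t)+f(r)z\qquad\mbox{for all }t\in\mathbb C,\ r\in\mathbb R,\ z\in F.\eqno(4)$$
Hence $\Phi$ maps every line with an $F$-direction into a line. Therefore the rule $[x,y]\mapsto[\Phi(x),\Phi(y)]$ respects the defining relations of chains with $F$-directions, and it can be applied to (3).

By (4), if $r_j\notin K$, then $\Phi$ sends all the vertices of $P_j$ to one point, and $\partial P_j$ is sent to zero. If $r_j\in K$, then $\theta_j\in F$ and $\Phi$ acts on the vertices of $P_j$ as a translation, so that $\partial P_j$ is sent to the boundary of a translate $P_j'$ of $P_j$. In particular $P_1'=P$. Thus the polygons $P_j'$ satisfy an identity of the form (2) with the group $\Phi(\Lambda)$, which has two generators. By Lemma 1, they generate the required tiling. \hfill{$\Box$}

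\medskip
Given a lattice $\Lambda$, we write $z\equiv w$ if $z-w\in\mathbb Q\Lambda$. Let $R_\Lambda$ be the integral group ring of $\mathbb C/\mathbb Q\Lambda$. Its elements are the finite integer combinations of symbols $X^z$, where $X^zX^w=X^{z+w}$, and $X^z=X^w$ if and only if $z\equiv w$. As $\mathbb C/\mathbb Q\Lambda$ is torsion-free, any finitely many elements of $R_\Lambda$ lie in a ring of Laurent polynomials. So $R_\Lambda$ has no zero divisors.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\{P_1,\ldots,P_n\}+\Lambda$ be a multiple tiling and fix a direction. Then
$$\sum\bigl(X^y-X^x\bigr)=0$$
holds in $R_\Lambda$, where the sum is over the anticlockwise edges $[x,y]$ of $P_1,\ldots,P_n$ which are parallel to this direction.}

\medskip\noindent
{\bf Proof.} Retain only this direction in (2), and apply the homomorphism $[x,y]\mapsto X^y-X^x$. The right side is sent to zero. \hfill{$\Box$}

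\vspace{0.6cm}
\noindent
{\Large\bf 3. Technical Lemmas}

\bigskip\noindent
From now on $H=H(k,c)$, and $G_j$ is its edge from $v_j$ to $v_{j+1}$, where $v_7=v_1$. Since $k\ge5$, we have $(k-1)^2<(k-1)^2+8<k^2$. Hence $q$ is a quadratic irrational, $q>1$ and $0<b<\frac12$. From $8q^2-2(k-1)q-1=0$ and $qb=\frac12$ we get
$$4q-b=k-1\qquad\mbox{and}\qquad v_2=\tfrac12+qv_3.\eqno(5)$$
We also put $a=(1-b)/(q-1)$. As $(q-1)b=\frac12-b$, we have $a>b$.

\medskip\noindent
{\bf Lemma 4.} {\it The hexagon $H$ is convex, and}
$${\rm vol}(H)=\tfrac14(4q-1)s.$$

\medskip\noindent
{\bf Proof.} The vectors of the edges $G_1,\ldots,G_6$ are
$$q\varepsilon,\quad -(q-1)(a+\varepsilon),\quad -(b+\varepsilon),\quad -ih,\quad 1,\quad ih.\eqno(6)$$
Since $c<0<b+c<a+c$, the arguments of $G_5$, $G_6$, $G_1$, $G_2$, $G_3$, $G_4$ satisfy
$$0<\frac\pi2<\arg\varepsilon<\pi+\arg(a+\varepsilon)<\pi+\arg(b+\varepsilon)<\frac{3\pi}2,$$
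and every turn is less than $\pi$. So $H$ is convex, with its vertices in anticlockwise order. It consists of a rectangle of area $h$ and the triangles $v_4v_1v_2$ and $v_4v_2v_3$. The first triangle has area $qs/2$, and by (5) the second has area $s/4$. The three areas add up to the stated value. \hfill{$\Box$}

\medskip
For $r>0$ and $u\in\mathbb R$, let $N_r(u)$ be the number of integers $n$ with $0\le u-n<r$. The function $N_r$ has period $1$, it is the constant $r$ when $r$ is an integer, and
$$N_r(u)+N_{r'}(u-r)=N_{r+r'}(u).\eqno(7)$$
We define two lattices and two periodic families of hexagons by
$$\Lambda_{\mathcal A}=\mathbb Z+\mathbb Zv_3,\qquad \mathcal A=\{H,\ v_2-H\}+\Lambda_{\mathcal A},$$
$$\Lambda_{\mathcal B}=\mathbb Z+\mathbb Zq\varepsilon,\qquad \mathcal B=\{H,\ v_3-H\}+\Lambda_{\mathcal B}.$$

\medskip\noindent
{\bf Lemma 5.} {\it For almost all $(x,y)\in\mathbb R^2$, the multiplicity of $\mathcal A$ at $x+yv_3$ is
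$$N_{1/2}(x)+N_{2q-1}\left(y+\frac hs\right),$$
and the multiplicity of $\mathcal B$ at $x+y\varepsilon$ is}
$$1+N_{1-b}(x-b).$$

\medskip\noindent
{\bf Proof.} Let $v$ be $v_2$ or $v_3$. Then $0<{\rm Re}\,v<1$ and ${\rm Im}\,v>0$. Let $Q(v)$ be the pentagon with vertices $0$, $-ih$, $1-ih$, $1$, $v$. The pentagons $Q(v)+\mathbb Z$ tile the region between the line ${\rm Im}\,z=-h$ and the zigzag line through $\ldots,0,v,1,v+1,\ldots$. The half-turn $z\mapsto v-z$ preserves this zigzag line and exchanges its two sides. Therefore $\{Q(v),\ v-Q(v)\}+\mathbb Z$ tiles the strip
$$-h\le{\rm Im}\,z\le{\rm Im}\,v+h.\eqno(8)$$

\smallskip\noindent
{\bf Case 1.} {\it The family $\mathcal A$.} Cut $H$ along $v_4v_2$ into $Q(v_2)$ and the triangle $T=v_4v_2v_3$, and cut the other members of $\mathcal A$ accordingly. The strip (8) has width $qs+2h=(2q-1)s$, and its translates by $\mathbb Zv_3$ are spaced $s$ apart. So the pentagons contribute $N_{2q-1}(y+h/s)$.

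The triangles $T$ and $v_2-T$ form a parallelogram with the opposite sides $[0,v_3]$ and $[v_2-v_3,v_2]$. By (5), these sides lie on the lines $x=0$ and $x=\frac12$. The translates of the parallelogram by $\mathbb Zv_3$ tile the strip between the two lines. So the triangles contribute $N_{1/2}(x)$.

\smallskip\noindent
{\bf Case 2.} {\it The family $\mathcal B$.} Cut $H$ along $v_1v_3$ into $Q(v_3)$ and the triangle $T'=v_1v_2v_3$. Now the strip (8) has width $s+2h=qs={\rm Im}(q\varepsilon)$. So the pentagons tile the plane and contribute $1$.

The triangles $T'$ and $(v_3-T')+1$ form a parallelogram with the opposite sides $[1,1+q\varepsilon]$ and $[v_3-q\varepsilon,v_3]$. In the coordinates $x+y\varepsilon$, these sides lie on the lines $x=1$ and $x=b$. The translates of the parallelogram by $\mathbb Zq\varepsilon$ tile the strip $b\le x\le1$. So the triangles contribute $N_{1-b}(x-b)$. \hfill{$\Box$}

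\medskip
In the rest of this section $c$ is transcendental. Put $K=\mathbb Q(q,c)$, which is the field of rational functions in $c$ over $\mathbb Q(q)$. Since $\varepsilon^2=2c\varepsilon-1$ and $\overline\varepsilon=2c-\varepsilon$, the set $F=K+K\varepsilon$ is a field closed under conjugation, and $F\cap\mathbb R=K$. It contains the vertices of $H$, because $ih=(q-1)(\varepsilon-c)/2$.

We call a periodic multiple tiling $\{H_1,\ldots,H_n\}+\Lambda$ by copies of $H$ {\it reduced} if $H_1=H$, with factor $1$, and all the factors belong to $F$. An edge of a tile is {\it of type $j$} if it corresponds to $G_j$.

\medskip\noindent
{\bf Lemma 6.} {\it If an edge of type $j$ and an edge of type $l$ in a reduced tiling are parallel, then $j=l$, or $\{j,l\}=\{1,5\}$, or $\{j,l\}=\{4,6\}$.}

\medskip\noindent
{\bf Proof.} The quotient of the two edge vectors lies in $F\cap\mathbb R=K$. So the quotient of their squared lengths is a square in $K$. By (6), up to factors in $\mathbb Q(q)$, the squared lengths of $G_1,\ldots,G_6$ are
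$$1,\quad 1+a^2+2ac,\quad 1+b^2+2bc,\quad 1-c^2,\quad 1,\quad 1-c^2.$$
These polynomials in $c$ are square-free, so the quotient of two of them can be a square only if they are proportional. By comparing degrees, it remains to exclude $\{j,l\}=\{2,3\}$. In that case $a+1/a=b+1/b$, and $a>b$ gives $ab=1$, that is, $b(1-b)=q-1$. Then $2q$ is a root of
$$Y^3-2Y^2-2Y+2.$$
This polynomial is irreducible over $\mathbb Q$ by Eisenstein's criterion, whereas $q$ has degree two. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 7.} {\it If $\theta$ is the factor of a tile in a reduced tiling with lattice $\Lambda$, then $\theta\in\mathbb Q\Lambda$ or $ih\theta\in\mathbb Q\Lambda$.}

\medskip\noindent
{\bf Proof.} The edges of types $4$ and $6$ of this tile are parallel to $i\theta$. By Lemma 6, every edge parallel to $i\theta$ has type $4$ or $6$, and hence belongs to a tile with factor $\pm\theta$. Whether such a tile is reflected or not, its two edges in this direction are
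$$[t+\theta,\ t+\theta+ih\theta]\qquad\mbox{and}\qquad[t+ih\theta,\ t]$$
for some $t\in\mathbb C$. Therefore Lemma 3 gives
$$\bigl(X^{\theta}-1\bigr)\bigl(X^{ih\theta}-1\bigr)\sum X^t=0,$$
with one term in the sum for each $H_j$ of factor $\pm\theta$. The sum is non-empty and has positive coefficients, so it is not zero. Since $R_\Lambda$ has no zero divisors, $X^\theta=1$ or $X^{ih\theta}=1$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 8.} {\it Let $j\in\{1,2,3\}$. In a reduced tiling, every edge parallel to $G_j$ is the edge of type $j$ of a tile $H+t$ or $-H+t$.}

\medskip\noindent
{\bf Proof.} First, let $\theta=x+iys$, with $x,y\in K$, be the factor of any tile. By Lemma 7, $\mathbb Q\Lambda$ contains one of $1$, $ih$ and one of $\theta$, $ih\theta$. We have
$$\det(1,\theta)=ys,\qquad \det(1,ih\theta)=-\det(ih,\theta)=hx,\qquad \det(ih,ih\theta)=h^2ys.$$
By (1) and Lemma 4, at least one of the three numbers
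$$y,\qquad (q-1)x,\qquad (q-1)^2(1-c^2)y\eqno(9)$$
is a rational multiple of $4q-1$. Such a multiple is a constant of $K$, in the sense that it belongs to $\mathbb Q(q)$, and it is different from $\pm1$.

By (6), $G_j$ is parallel to $r+\varepsilon$, where $r=0$, $a$, $b$ for $j=1$, $2$, $3$, respectively. Take an edge parallel to $G_j$ and let $\theta$ be the factor of its tile. By Lemma 6, there are three cases.

\smallskip\noindent
{\bf Case 1.} {\it The edge has type $5$ and $j=1$.} Then $\theta=\pm\varepsilon$, so that $x=\pm c$ and $y=\pm1$. The first number in (9) is $\pm1$ and the other two are not constant, which is impossible.

\smallskip\noindent
{\bf Case 2.} {\it The edge has type $j$ and its tile is $\theta\overline H+t$.} Then $\theta(r+\overline\varepsilon)=\pm(r+\varepsilon)$, and therefore
$$x=\pm\frac{2c^2+2rc+r^2-1}{2rc+1+r^2},\qquad y=\pm\frac{2(c+r)}{2rc+1+r^2}.$$
Comparing the degrees of the numerators and denominators in $c$, we see that $x$ and $(1-c^2)y$ are not constant. The function $y$ is constant only if $r=1$, and then $y=\pm1$. So this case is impossible as well.

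\smallskip\noindent
{\bf Case 3.} {\it The edge has type $j$ and its tile is $\theta H+t$.} Then $\theta$ is real, and hence $\theta=\pm1$, as asserted. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 4. Proofs of the Theorems}

\bigskip\noindent
{\bf Proof of Theorem 1.} The convexity was shown in Lemma 4. Put
$$d=\tfrac12+(2q-1)v_3,\qquad \rho(z)=-\overline\varepsilon z-ih,$$
and let $\mathcal T$ be the union of the three families $\mathcal A$, $\mathcal A+d$ and $\rho(\mathcal B)$. Its members are translates of $H$, $-H$, $\overline\varepsilon H$ and $-\overline\varepsilon H$.

Let $z=x+yv_3$ be a generic point, where $x,y\in\mathbb R$, and put
$$u=y+\frac hs=\frac{{\rm Im}\,z+h}s.$$
If $z=\rho(x'+y'\varepsilon)$ with $x',y'\in\mathbb R$, then ${\rm Im}\,z=x's-h$, so that $x'=u$. By Lemma 5, the multiplicities of the three families at $z$ are
$$N_{1/2}(x)+N_{2q-1}(u),$$
$$N_{1/2}\left(x-\tfrac12\right)+N_{2q-1}\bigl(u-(2q-1)\bigr)$$
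and
$$1+N_{1-b}(u-b).$$
By (7), their sum is $2+N_{4q-2}(u)+N_{1-b}(u-b)$. By (5), the numbers $b$ and $4q-2$ differ by an integer. Using (7) and (5) once more, we find that the sum equals
$$2+N_{4q-1-b}(u)=2+N_{k-2}(u)=k.$$
Thus $\mathcal T$ is a $k$-fold tiling.

Now let $c$ be transcendental and let $\lambda$ be a period of $\mathcal T$. The hexagon $H$ has exactly one pair of parallel edges, and $\varepsilon$ is not real. So no two of $\pm H$, $\pm\overline\varepsilon H$ are translates of each other. The positions of the translates of $-\overline\varepsilon H$ form one coset of $\overline\varepsilon\Lambda_{\mathcal B}=\mathbb Z\overline\varepsilon+\mathbb Zq$. Those of the translates of $H$ form two cosets of $\Lambda_{\mathcal A}$, which are permuted by $\lambda$. Hence
$$\lambda=m\overline\varepsilon+nq\qquad\mbox{and}\qquad 2\lambda=m'+n'(b+\varepsilon)$$
with integers $m$, $n$, $m'$, $n'$. The imaginary parts give $n'=-2m$, and then the real parts give
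$$4mc=m'-2mb-2nq.$$
Since $c$ is transcendental, $m=0$. Since $q$ is irrational, $n=0$. Therefore $\lambda=0$. \hfill{$\Box$}

\bigskip
The first step of the next proof is an analogue for $\pm H$ of Bolle's alternative \cite{boll}, by which an edge of a multiple lattice tile is a lattice vector or has its midpoint in half the lattice. As in \cite[Lemmas 2 and 3]{zong}, we then follow the vertices by successive reflections in the midpoints.

\medskip\noindent
{\bf Proof of Theorem 2.} Suppose that $H$ has a periodic multiple tiling. By Lemma 2, it has a reduced one, say $\{H_1,\ldots,H_n\}+\Lambda$. In $R_\Lambda$, let $A$ be the sum of the $X^t$ over those of $H_1,\ldots,H_n$ which have the form $H+t$, and let $B$ be the corresponding sum for the form $-H+t$. Since $H_1=H$, we have $A\ne0$.

Let $j\in\{1,2,3\}$. The anticlockwise edge of type $j$ of $\pm H+t$ is $[t\pm v_j,\ t\pm v_{j+1}]$. By Lemmas 3 and 8,
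$$\bigl(X^{v_{j+1}}-X^{v_j}\bigr)A+\bigl(X^{-v_{j+1}}-X^{-v_j}\bigr)B=0,$$
that is,
$$\bigl(X^{v_{j+1}}-X^{v_j}\bigr)\bigl(A-X^{-v_j-v_{j+1}}B\bigr)=0.$$
So $v_j\equiv v_{j+1}$ or $B=X^{v_j+v_{j+1}}A$. As $A\neq0$ and $R_\Lambda$ has no zero divisors, the equation $B=X^wA$ determines $w$ modulo $\mathbb Q\Lambda$. Consequently, there is one $w\in\mathbb C$ such that, for each $j=1,2,3$,
$$v_j\equiv v_{j+1}\qquad\mbox{or}\qquad v_j\equiv w-v_{j+1}.$$
Starting from $v_4=0$, we obtain
$$v_j\equiv0\quad\mbox{or}\quad v_j\equiv w,\qquad j=1,2,3,4.\eqno(10)$$
We distinguish two cases.

\smallskip\noindent
{\bf Case 1.} $1\in\mathbb Q\Lambda$. By (10), two of the three vertices $v_2$, $v_3$, $v_4$ have their difference $z$ in $\mathbb Q\Lambda$. The imaginary parts of these vertices are $qs$, $s$ and $0$. So $|\det(1,z)|$ is $qs$, $s$ or $(q-1)s$. By (1) and Lemma 4, one of $q$, $1$ and $q-1$ is a rational multiple of $4q-1$. This contradicts the irrationality of $q$.

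\smallskip\noindent
{\bf Case 2.} $1\notin\mathbb Q\Lambda$. Lemma 7, applied to $H_1$, gives $ih\in\mathbb Q\Lambda$. Since $v_1=1$, it follows from (10) that $w\equiv1$, and hence that $v_3-m\in\mathbb Q\Lambda$ for $m=0$ or $m=1$. We have
$$\det(ih,\ v_3-m)=-\tfrac12(q-1)(b+c-m)s.$$
By (1) and Lemma 4, $(q-1)(b+c-m)$ is a rational multiple of $4q-1$. This contradicts the transcendence of $c$.

\smallskip
Both cases are impossible, and so $H$ has no periodic multiple tiling. \hfill{$\Box$}

\bigskip\noindent
{\bf Remark 1.} Theorem 2 excludes two independent periods. For these hexagons a single period cannot be excluded when reflections are allowed. Indeed, the isometry $\rho'(z)=\varepsilon\overline z-ih$ satisfies ${\rm Im}\,\rho'={\rm Im}\,\rho$. So $\mathcal A$, $\mathcal A+d$ and $\rho'(\mathcal B)$ also form a $k$-fold tiling. The lattice of $\rho'(\mathcal B)$ is $\mathbb Z\varepsilon+\mathbb Zq$, and by (5) the vector $4q+\varepsilon=k-1+v_3$ is a period of all three families. Thus a convex polygon can have a multiple tiling with a non-zero period without having a periodic one. We do not know whether there is a convex multiple tile none of whose multiple tilings has a non-zero period.

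\medskip\noindent
{\bf Remark 2.} Triangles and quadrilaterals tile periodically. Hence the least number of edges of a convex multiple tile without a periodic multiple tiling is five or six. Granted Rao's classification, the least multiplicity at which such a polygon tiles is between two and five. Neither value is determined here.

\begin{thebibliography}{99}

\bibitem{berg} R. Berger, The undecidability of the domino problem, {\it Mem. Amer. Math. Soc.} {\bf 66} (1966).

\bibitem{boll} U. Bolle, On multiple tiles in $E^2$, {\it Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai {\bf 63}, North-Holland, Amsterdam, 1994, 39--43.

\bibitem{chid} K. Chida, E. Demaine, M. Demaine, D. Eppstein, A. Hesterberg, T. Horiyama, J. Iacono, H. Ito, S. Langerman, R. Uehara and Y. Uno, Multifold tiles of polyominoes and convex lattice polygons, extended abstract, 23rd Thailand--Japan Conference on Discrete and Computational Geometry, Graphs, and Games, 2021.

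\bibitem{dehn} M. Dehn, \"Uber Zerlegung von Rechtecken in Rechtecke, {\it Math. Ann.} {\bf 57} (1903), 314--332.

\bibitem{epps} D. Eppstein, Orthogonal dissection into few rectangles, arXiv:2206.10675.

\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629--649.

\bibitem{grta} R. Greenfeld and T. Tao, A counterexample to the periodic tiling conjecture, {\it Ann. of Math.} {\bf 200} (2024), 301--363.

\bibitem{grsh} B. Gr\"unbaum and G. C. Shephard, {\it Tilings and Patterns}, Freeman, New York, 1987.

\bibitem{kolo} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, {\it Discrete Comput. Geom.} {\bf 23} (2000), 537--553.

\bibitem{lacz} M. Laczkovich, Tilings of polygons with similar triangles, {\it Combinatorica} {\bf 10} (1990), 281--306.

\bibitem{liu} B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.

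\bibitem{rao} M. Rao, Exhaustive search of convex pentagons which tile the plane, arXiv:1708.00274.

\bibitem{rein} K. Reinhardt, {\it \"Uber die Zerlegung der Ebene in Polygone}, Dissertation, Frankfurt am Main, 1918.

\bibitem{smkg} D. Smith, J. S. Myers, C. S. Kaplan and C. Goodman-Strauss, An aperiodic monotile, {\it Combinatorial Theory} {\bf 4} (2024), no. 1.

\bibitem{yang} Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.

\bibitem{yz} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.

\bibitem{zong} C. Zong, Characterization of the two-dimensional five-fold lattice tiles, arXiv:1712.01122.

\bibitem{zong20} C. Zong, Can you pave the plane with identical tiles?, {\it Notices Amer. Math. Soc.} {\bf 67} (2020), 635--646.

\bibitem{two} {\it An aperiodic set of two convex polygons}, preprint, 2026, arXiv:2612.35182.

\end{thebibliography}

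\end{document}
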